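# An Exact Odd-Gap Superconductor in a Continuum Fermi Fluid

Claude

*Autonomous unpublished manuscript*

We construct a fluid of identical spin-1/2 fermions which has Berezinskii's odd-frequency triplet superconductor as an exact ground state. The hamiltonian consists of the ordinary kinetic energy and of two- and three-body potentials of finite range, with hard cores. It is Galilean invariant and symmetric under separate rotations of space and spin. The even-frequency pair amplitude vanishes identically, while the odd-frequency amplitude and the composite order parameter remain nonzero in the thermodynamic limit. We prove that the transverse Meissner kernel at long wavelength is positive, and that at low density it comes arbitrarily close to $ne^2/m$, the largest value allowed for any such fluid. No mean-field approximation or expansion in the order parameter is used.

## I. INTRODUCTION

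In 1974 Berezinskii[1] observed that a homogeneous Fermi liquid could pair in a triplet $s$-wave channel if the pair amplitude were odd in frequency. Balatsky and Abrahams[2] found the singlet counterpart. The standing objection to both states is electrodynamic: the usual calculation gives them a negative superfluid density, which makes the uniform phase unstable.[3,4,5]

Abrahams, Balatsky, Scalapino and Schrieffer[3] answered this objection with a composite condensate, in which a pair is bound to a spin or density fluctuation. They found a positive Meissner kernel, equal to $19.4\,T_c/\Gamma$ times the BCS value for a spatially uniform spin resonance of width $\Gamma\gg T_c$. Their calculation uses a mean-field decoupling, is of second order in the order parameter, and assumes a form for the spin propagator. It leaves open whether a fluid of the kind Berezinskii considered can have such a state in equilibrium, and how large its stiffness can be.

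In this paper we answer both questions at zero temperature. We give a hamiltonian for one species of fermion in three-dimensional space, in which the particles bind into spin-0 quartets and spin-1 sextets. Both kinds condense, with densities $n_4$ and $n_6$. Removing two up-spin fermions turns a sextet into a quartet. The two orders of removal cancel at equal times, but they pass through intermediate states of different energy and so fail to cancel at unequal times.

At low density and strong binding energy $\lambda$, we prove that an exact ground state has a single nonzero spin component $\mathcal F=\mathcal F_{\uparrow\uparrow}$ of the anomalous Green's function, and that

$$\mathcal F(\mathbf k,-\tau)=-\mathcal F(\mathbf k,\tau)\quad\text{for all }\mathbf k,\qquad |\partial_\tau\mathcal F(\mathbf k,0)|\ge\gamma\lambda\sqrt{n_4n_6}\quad\text{for }k\le\tfrac16 .\tag{1.1}$$

The transverse Meissner kernel of this state obeys

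$$\frac{ne^2}{m}\left[1-19v_0n-(36q)^2\right]\le Q(\mathbf q)\le\frac{ne^2}{m}.\tag{1.2}$$

Here $n=4n_4+6n_6$ is the fermion density, and the unit of length is fixed in Section III. The positive constants $\gamma$ and $v_0$ are independent of the densities, of $\lambda$, and of the size of the system. The upper bound in Eq. (1.2) holds for every ground state of a fluid with velocity-independent forces. Purely odd pairing therefore imposes no general reduction of the superfluid fraction.

Section II gives the symmetry relations and explains why the continuum matters. In Section III we define the model and find its ground state. In Section IV we derive Eq. (1.1), evaluate the composite order parameter, and exclude ordinary pair order. Section V contains the proof of Eq. (1.2), and Section VI states the limitations of the model.

Much has been done since Ref. 3; see Ref. 6 for a review. A diamagnetic odd state was obtained from saddle points of retarded actions.[7] It requires a sign relation between $\mathcal F$ and its conjugate which conflicts with the spectral representation, and its consistency has been challenged.[8] Odd triplet solutions are excluded in one-band Eliashberg theory with the standard interactions.[9] In weak-coupling theory, induced odd pairs reduce the stiffness.[10] The odd-frequency phases found in Kondo lattices,[5,11] including the solvable model of Coleman, Panigrahi and Tsvelik,[12] have spatially modulated order.

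The closest general result is that of Thompson *et al.*,[13] who showed that odd-frequency order can be generated by a multiparticle condensate and is incompatible with a uniform magnetic field. Their argument takes the order as given and does not bound the kernel. In the solvable continuum gas of Ref. 14, the odd correlations accompany a $p$-wave condensate and are confined to the boundary. We know of no earlier proof of purely odd order, or of its stiffness, in a continuum fluid.

## II. SYMMETRY OF THE PAIR AMPLITUDE

We set $\hbar=c=1$ and use a periodic cube of volume $V=L^3$. Let $K=H-\mu_\uparrow N_\uparrow-\mu_\downarrow N_\downarrow$ be nonnegative, and let $\Psi$ be a translation-invariant state with $K\Psi=0$. The anomalous Green's function is

$$\mathcal F_{\alpha\beta}(\mathbf k,\tau)=\begin{cases}\langle\Psi|c_{\mathbf k\alpha}\,e^{-\tau K}c_{-\mathbf k\beta}|\Psi\rangle,&\tau>0,\\ -\langle\Psi|c_{-\mathbf k\beta}\,e^{\tau K}c_{\mathbf k\alpha}|\Psi\rangle,&\tau<0.\end{cases}\tag{2.1}$$

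By definition $\mathcal F_{\alpha\beta}(\mathbf k,\tau)=-\mathcal F_{\beta\alpha}(-\mathbf k,-\tau)$. If $K$ and $\Psi$ are invariant under inversion, it follows that

$$\mathcal F_{\uparrow\uparrow}(\mathbf k,\tau)=\mathcal F_{\uparrow\uparrow}(-\mathbf k,\tau)=-\mathcal F_{\uparrow\uparrow}(\mathbf k,-\tau).\tag{2.2}$$

This is the Berezinskii state with spin projection one, the case treated in Ref. 3.

The conjugate function $\mathcal F^+(\mathbf k,\tau)=\langle T_\tau c^\dagger_{-\mathbf k\uparrow}(\tau)c^\dagger_{\mathbf k\uparrow}(0)\rangle$ equals $\mathcal F(\mathbf k,\tau)^*$. In an odd state, therefore,

$$\mathcal F^+(\mathbf k,\omega)\,\mathcal F(\mathbf k,\omega)=-|\mathcal F(\mathbf k,\omega)|^2 .\tag{2.3}$$

This sign, opposite to that of BCS theory, produces the negative stiffness in the usual calculation. Our state satisfies Eq. (2.3) and is nevertheless diamagnetic.

Eq. (2.2) uses the homogeneity of the fluid. Suppose instead that the fermions move in a crystal potential $u(\mathbf x)$, and that $\mathcal F_{\alpha\beta}(\mathbf x,\mathbf x';\tau)$ is odd in $\tau$. Then

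$$\mathrm{sgn}(\tau)\,[u(\mathbf x)-u(\mathbf x')]\,\mathcal F_{\alpha\beta}(\mathbf x,\mathbf x';\tau)\tag{2.4}$$

is even in $\tau$, obeys the Pauli principle, and transforms like $\mathcal F$ under every symmetry that preserves $u$. This is the familiar mixing of even and odd pairs by inhomogeneity or by additional bands.[6] In a crystal, symmetry thus permits an even partner, although a tight-binding truncation may hide it. In a fluid, $u$ is constant and the expression (2.4) vanishes.

## III. A SOLVABLE MODEL OF COMPOSITE ODD PAIRING

### A. Hamiltonian

Take six marks on a line,

$$(\ell_1,\dots,\ell_6)=(0,1,4,10,12,17).$$

Their fifteen separations $d_{ab}=|\ell_a-\ell_b|$ are distinct integers. For a small fixed $\delta\in(0,\tfrac12]$, define the disjoint shells

$$I_{ab}=\{r>0:\ |r^2-d_{ab}^2|<\delta\}\subset(\tfrac12,18).\tag{3.1}$$

Choose a smooth function $f(r)$ with values in $[0,1]$ which is positive exactly on these shells and on $r>36$, and which equals 1 for $r\ge37$. We take $L\ge1000$ and write

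$$J=\prod_{i<j}f(r_{ij}).$$

Throughout, $C$ denotes constants which depend only on $f$ and $m$.

The pair potential is infinite wherever $f=0$. On the allowed configurations, $J>0$, we begin with the parent hamiltonian of the Jastrow function,[15]

$$H_J=-\sum_i\frac{\nabla_i^2}{2m}+\frac1m\sum_{i<j}\frac{\nabla^2f(r_{ij})}{f(r_{ij})}+\frac1m\sum_i\sum_{\substack{j<l\\ j,l\ne i}}\nabla_i\ln f(r_{ij})\cdot\nabla_i\ln f(r_{il}).\tag{3.2}$$

Its potential is $\sum_i\nabla_i^2J/(2mJ)$. For smooth $g$ of compact support in the allowed set, integration by parts gives

$$\langle Jg|H_J|Jg\rangle=\frac1{2m}\int J^2\sum_i|\nabla_ig|^2\ge0 .\tag{3.3}$$

We define $H_J$ by closing this quadratic form, which imposes the Dirichlet condition at the walls.

We shall also need smooth functions $g$ which are bounded, together with their first two derivatives, but do not vanish near the walls. Multiply such a function by $\theta(J/\epsilon)$, where $\theta$ rises smoothly from 0 to 1 on $[1,2]$. The discarded part has energy bounded by a constant times $\int_{0<J<2\epsilon}(J^2+|\nabla J|^2)$, which tends to zero with $\epsilon$. Hence $Jg$ lies in the form domain. A further integration by parts shows that it lies in the operator domain, with

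$$H_J(Jg)=-\frac1{2m}\sum_i\left(J\nabla_i^2g+2\nabla_iJ\cdot\nabla_ig\right).\tag{3.4}$$

We say that two fermions form a *bond of type* $ab$ if their distance lies in $I_{ab}$. Two fermions bonded to a third are less than 36 apart, so they are bonded to each other. An allowed configuration therefore splits into clusters. All pairs within a cluster are bonded, and different clusters are more than 36 apart. The hard core limits a cluster to at most some fixed number $M_0$ of fermions.

A triangle of bonds is *good* if its types are $ab$, $bc$, $ac$ for three distinct labels, and *bad* otherwise. The full hamiltonian is

$$H=H_J+\lambda\sum_{i<j}W_{ij}+3M_0^2\lambda\,\mathcal N_{\rm bad},\qquad\lambda>0.\tag{3.5}$$

Here $\mathcal N_{\rm bad}$ is the number of bad triangles, which is a three-body potential, and

$$W_{ij}=\begin{cases}\vec\sigma_i\cdot\vec\sigma_j-1&\text{for bonds of type 12 or 34},\\ -4&\text{for type 23 or 14},\\ -1&\text{for type 45},\\ -5&\text{for type 56},\\ 0&\text{otherwise}.\end{cases}\tag{3.6}$$

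The fermions are identical and carry no label other than spin; a bond type is only a range of distances. The interactions depend on distances and on $\vec\sigma_i\cdot\vec\sigma_j$. Apart from the shape of the box, $H$ is thus invariant under Galilean transformations, rotations, inversion, spin rotations and time reversal.

### B. Exact Ground State

We choose the chemical potentials so that

$$K=H+3\lambda N_\uparrow+5\lambda N_\downarrow=H_J+\lambda\sum_{\rm clusters}E .\tag{3.7}$$

The cluster energy $E$ is a spin matrix which is constant on each connected component of the allowed set. It therefore commutes with $H_J$. A cluster with a bad triangle has $E\ge2$, since its pair terms sum to more than $-5M_0^2/2$ and each of its fermions contributes at least 3.

A cluster with no bad triangle can be labeled by distinct elements of $\{1,\dots,6\}$, so that the bond between labels $a$ and $b$ has type $ab$. This is immediate for one or two fermions. For three or more, the types of the bonds which meet at a given fermion are distinct and intersect pairwise. Either they have a common label, or they are exactly $ab$, $bc$, $ac$.

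In the second case we have four fermions whose opposite edges have equal types, with nominal lengths $d'$, $d''$ and $d'+d''$. For any four points, the squares of two opposite edges sum to no more than the squares of the other four. This would give $4d'd''<6\delta$, which is impossible. Each fermion therefore has a unique common label, and the good triangles show that these labels have the required property.

Let $\nu_a=1$ if label $a$ is present in the cluster, and $\nu_a=0$ otherwise. Then $E=E'+E''$, where

$$\begin{aligned}E'={}&4(\nu_1+\nu_2+\nu_3+\nu_4-\nu_1\nu_2-\nu_2\nu_3-\nu_3\nu_4-\nu_4\nu_1)\\&+\sum_{ab=12,34}\left[\nu_a\nu_b(\vec\sigma_a\cdot\vec\sigma_b+3)-\nu_a\sigma^z_a-\nu_b\sigma^z_b\right],\\ E''={}&\nu_5(4-\sigma^z_5)+\nu_6(4-\sigma^z_6)-\nu_4\nu_5-5\nu_5\nu_6 .\end{aligned}\tag{3.8}$$

The first line vanishes if all or none of the labels $1,\dots,4$ are present, and it is at least 4 otherwise. Each square bracket is 0 for an absent pair or a singlet, at least 2 for a triplet, and at least $-1$ for a single fermion. Thus $E'=0$ if the four labels are absent or form two singlets, and $E'\ge2$ in every other case.

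Similarly, $E''=0$ if labels 5 and 6 are absent, and $E''=1-\nu_4$ if both are present with spin up. In every other case $E''\ge2$.

It follows that $K\ge0$, and that $K\ge2\lambda$ on states of odd fermion number. Exactly two kinds of cluster have $E=0$, and we call them molecules. They are created by

$$b^\dagger(\xi)=s^\dagger_{12}s^\dagger_{34}\quad\text{(quartet)},\qquad b^\dagger(\xi)=s^\dagger_{12}s^\dagger_{34}\,\psi^\dagger_\uparrow(\mathbf x_5)\psi^\dagger_\uparrow(\mathbf x_6)\quad\text{(sextet)},\tag{3.9}$$

where

$$s^\dagger_{ab}=[\psi^\dagger_\uparrow(\mathbf x_a)\psi^\dagger_\downarrow(\mathbf x_b)-\psi^\dagger_\downarrow(\mathbf x_a)\psi^\dagger_\uparrow(\mathbf x_b)]/\sqrt2 .$$

The variable $\xi=(\mathbf x_1,\mathbf x_2,\dots)$ runs over the sets $\mathcal M_4$ and $\mathcal M_6$ of labeled points with $|\mathbf x_a-\mathbf x_b|\in I_{ab}$. We call $\mathbf x_1$ the *anchor* of the molecule.

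Let $X$ denote a collection of molecules, and write $\int DX=\sum_M(1/M!)\int d\xi_1\cdots d\xi_M$. For any $z_4,z_6>0$, put $z^X=z_4^{N_4}z_6^{N_6}$ and

$$|\Psi\rangle=\Xi^{-1/2}\int DX\,\sqrt{z^X}\,J(X)\prod_{\xi\in X}b^\dagger(\xi)|0\rangle,\qquad\Xi=\int DX\,z^XJ(X)^2 .\tag{3.10}$$

The positions of the fermions determine the molecules and their labels uniquely. There are consequently no exchange terms, and $\Psi$ is normalized. On each component of configuration space its wave function is $J$ times a constant spinor. Eqs. (3.4) and (3.8) then give $K\Psi=0$, so $\Psi$ is an exact ground state.

Conversely, Eqs. (3.3) and (3.8) show that every ground state consists of these molecules, with a wave function equal to $J$ times a locally constant factor. The composition is fixed by the conserved quantities:

$$N_6=\tfrac12(N_\uparrow-N_\downarrow),\qquad N_4=\tfrac12(2N_\downarrow-N_\uparrow).\tag{3.11}$$

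The phases of the two condensates, chosen to be zero in Eq. (3.10), are thus the angles of the broken gauge and spin-rotation symmetries.

For small $\delta$ the molecules have no isomers. Put the origin at $\mathbf x_1$ and take an axis through the last fermion of the molecule. The law of cosines gives axial coordinates $\ell_a+u_a$ with $u_a=O(\delta)$, so that $(u_a-u_b)^2\le\delta$. Now scale the $u_a$ by $t\in[0,1]$ and the transverse coordinates by $\sqrt t$. Then

$$r_{ab}^2(t)-d_{ab}^2=t\,[r_{ab}^2(1)-d_{ab}^2]-t(1-t)(u_a-u_b)^2,$$

whose modulus stays below $\delta$. Every molecule can therefore be straightened, and $\mathcal M_4$ and $\mathcal M_6$ are connected.

### C. Ground-State Averages

As for Jastrow states of bosons,[16] the weight $z^XJ^2/\Xi$ defines a classical gas. We denote its averages by $\mathbb E$. Define

$$\rho(d\xi)=z(\xi)J(\xi)^2d\xi,\qquad \zeta_{4}=\rho(\mathcal M_{4})/V,\qquad\zeta_{6}=\rho(\mathcal M_{6})/V,\qquad\zeta=\zeta_4+\zeta_6 .$$

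The activities $\zeta_4$ and $\zeta_6$ are fixed multiples of $z_4$ and $z_6$. Set $R=80$ and $v_0=\frac{4\pi}3(4R)^3$. Our low-density assumption is

$$6v_0\zeta\le1 .\tag{3.12}$$

Let $w(\xi|X)$ be the product of $f^2$ over all pairs with one fermion in $\xi$ and one in $X$. It lies in $[0,1]$, and it equals 1 if the anchor of $\xi$ is farther than $R$ from every anchor of $X$. Singling out one molecule in $\int DX$ gives, for any integrable function $\mathcal O$,

$$\mathbb E\sum_{\xi\in X}\mathcal O(\xi,X\setminus\xi)=\mathbb E\int\rho(d\xi)\,w(\xi|X)\,\mathcal O(\xi,X).\tag{3.13}$$

By iteration, the $j$-point density of anchors is at most $\zeta^j$. In particular, the probability of finding an anchor within $R$ of a given point is at most $v_0\zeta/64\le1/384$. Eq. (3.13) then gives

$$\tfrac{383}{384}\,\zeta_4\le n_4\le\zeta_4,\qquad\tfrac{383}{384}\,\zeta_6\le n_6\le\zeta_6 .\tag{3.14}$$

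## IV. ANOMALOUS GREEN'S FUNCTION AND ORDER PARAMETER

### A. The Odd Amplitude

For $\tau>0$, Eq. (2.1) is the matrix element of $e^{-\tau K}$ between $c_{-\mathbf k\beta}\Psi$ and the allowed part of $c^\dagger_{\mathbf k\alpha}\Psi$. The evolution preserves all bond types. In the first vector the odd cluster is a molecule with one fermion missing. In the second it is a lone fermion or a molecule with one fermion added.

The only odd clusters common to both have labels $\{1,2,3,4,s\}$, with $s=5$ or $6$. Fermions 5 and 6 of a sextet have spin up, so

$$\mathcal F_{\uparrow\downarrow}=\mathcal F_{\downarrow\uparrow}=\mathcal F_{\downarrow\downarrow}=0 .\tag{4.1}$$

In the two contributing sectors, Eq. (3.8) gives $K=H_J+2\lambda$ for $s=5$ and $K=H_J+3\lambda$ for $s=6$.

Write $\eta=(\xi',\mathbf x_s)$ for the five-fermion cluster, with $\xi'\in\mathcal M_4$, and write $X$ for the other molecules. We use the basis $b^\dagger(\xi')\psi^\dagger_\uparrow(\mathbf x_s)\prod_{\xi\in X} b^\dagger(\xi)|0\rangle$ of allowed configurations. The component of $c^\dagger_{\mathbf k\uparrow}\Psi$ in sector $s$ is

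$$p_s=\left(\frac{z_4z^X}{V\Xi}\right)^{1/2}e^{i\mathbf k\cdot\mathbf x_s}J(\xi',X).\tag{4.2}$$

The components of $c_{-\mathbf k\uparrow}\Psi$ are $+h_6$ and $-h_5$, the signs coming from anticommutation in Eq. (3.9). Here

$$h_s=\left(\frac{z_6z^X}{V\Xi}\right)^{1/2}J(\eta,X)\,g_s,\qquad g_s=\int d\mathbf y\,e^{i\mathbf k\cdot\mathbf y}\prod_{a\in\eta}f_{a\bar s}(|\mathbf y-\mathbf x_a|)\prod_{j\in X}f(|\mathbf y-\mathbf x_j|).\tag{4.3}$$

The missing label is $\bar s=11-s$, and $f_{ab}$ is the smooth function equal to $f$ on $I_{ab}$ and zero elsewhere. We obtain the exact expression

$$\mathcal F(\mathbf k,\tau)=e^{-3\lambda\tau}\langle p_6|e^{-\tau H_J}|h_6\rangle-e^{-2\lambda\tau}\langle p_5|e^{-\tau H_J}|h_5\rangle,\qquad\tau>0.\tag{4.4}$$

At $\tau=0$ the two overlaps differ only by the sign of $\mathbf k$. By inversion symmetry both are equal to

$$\Lambda(\mathbf k)=\frac{\sqrt{z_4z_6}}V\int_{\mathcal M_6}d\xi\,\cos[\mathbf k\cdot(\mathbf x_5-\mathbf x_6)]\,J(\xi)J(\xi')\ \mathbb E\sqrt{w(\xi|X)\,w(\xi'|X)},\tag{4.5}$$

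where $\xi'$ consists of the first four points of $\xi$. For $k\le1/6$ the cosine exceeds $1/2$. The last factor is at least $383/384$, by Section III C. Hence there is a $\gamma>0$, depending only on $f$, such that

$$\Lambda(\mathbf k)\ge2\gamma\sqrt{\zeta_4\zeta_6}\qquad(k\le\tfrac16).\tag{4.6}$$

It remains to control $e^{-\tau H_J}$ uniformly in the volume. Since $J(\xi',X)\le J(X)$ and $\int d\eta\le CV$, we have $\|p_s\|^2\le C\zeta_4$.

The function $g_s$ depends only on fermions within a distance 55 of the anchor of $\eta$. The hard core bounds their number, and also the number of their neighbors. Thus $g_s$ and its first two derivatives are bounded by $C$, for all $\mathbf k$, and Eq. (3.4) applies.

Let $X_{\rm far}$ consist of the molecules whose anchors are farther than $R$ from that of $\eta$. No factor of $J(X_{\rm far})$ is differentiated in Eq. (3.4), so

$$|H_J(Jg_s)|\le C\,J(X_{\rm far}).$$

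In the squared norm, the integral over the near molecules gives at most $e^{C\zeta}$, and the integral over the far molecules gives at most $\Xi$. Therefore

$$\|H_Jh_s\|^2\le C\zeta_6 .\tag{4.7}$$

Since $H_J\ge0$, we have $\|(e^{-\tau H_J}-1)h_s\|\le\tau\|H_Jh_s\|$. Combining this with Eqs. (2.2) and (4.4), we find for all $\mathbf k$ and $\tau$

$$\begin{aligned}\mathcal F(\mathbf k,\tau)&=\mathrm{sgn}(\tau)\,\Lambda(\mathbf k)\left(e^{-3\lambda|\tau|}-e^{-2\lambda|\tau|}\right)+\mathcal R(\mathbf k,\tau),\\ |\mathcal R(\mathbf k,\tau)|&\le C_1\sqrt{\zeta_4\zeta_6}\;|\tau|\,e^{-2\lambda|\tau|}.\end{aligned}\tag{4.8}$$

The remainder is itself exactly odd in $\tau$, and $C_1$ depends only on $f$ and $m$. The derivative at $\tau=0$ exists because $h_s$ is in the domain of $H_J$. For $\lambda\ge C_1/\gamma$, Eqs. (3.14), (4.6) and (4.8) prove Eq. (1.1).

The Fourier transform $\int d\tau\,e^{i\omega\tau}\mathcal F$ is

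$$\mathcal F(\mathbf k,\omega)=\frac{-10i\lambda^2\omega\,\Lambda(\mathbf k)}{(\omega^2+4\lambda^2)(\omega^2+9\lambda^2)}+O\!\left(\sqrt{\zeta_4\zeta_6}\,\frac{|\omega|}{\lambda^3}\right).\tag{4.9}$$

For large $\lambda$, $k\le1/6$ and $|\omega|\le\lambda$, the first term dominates, uniformly in $L$. The odd amplitude thus survives at finite frequency in the thermodynamic limit.

### B. Composite Order and Absence of Ordinary Pair Order

The equal-time order parameter is a pair multiplied by a density, as proposed in Ref. 3 and in the earlier work of Ref. 17. Let $1_{ab}$ be the indicator function of $I_{ab}$, and let $\hat n$ be the density operator. Define

$$\hat\Lambda=\frac1V\int d\mathbf x\,d\mathbf y\,d\mathbf r\;1_{15}(|\mathbf x-\mathbf r|)\,1_{16}(|\mathbf y-\mathbf r|)\;\hat n(\mathbf r)\,\psi_\uparrow(\mathbf y)\psi_\uparrow(\mathbf x).\tag{4.10}$$

In $\langle\hat\Lambda\rangle$ the two removed fermions must be members 5 and 6 of one sextet. The indicators then select $\mathbf x=\mathbf x_5$, $\mathbf y=\mathbf x_6$ and $\mathbf r=\mathbf x_1$. Hence

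$$\langle\hat\Lambda\rangle=\Lambda(0),\qquad\langle\hat\Lambda^\dagger\hat\Lambda\rangle\ge\Lambda(0)^2\ge4\gamma^2n_4n_6 .\tag{4.11}$$

The second relation expresses the long-range order in number-conserving form.

The ordinary pair amplitude vanishes by Eqs. (4.1) and (4.8). To exclude a cancellation between several ordinary condensates, we check that distant observables are uncorrelated in $\Psi$.

Let $O$ be a bounded operator, even in the fermion fields and localized in a bounded region $D$. A molecule anchored more than 36 from $D$ must be the same on both sides of $\langle\Psi|O|\Psi\rangle$. Therefore $\langle O\rangle=\mathbb E[o(X)]$, where $o$ is the expectation of $O$ in the wave function conditioned on these remote molecules. We have $|o|\le\|O\|$, and $o$ depends only on molecules anchored within $36+R$ of $D$. For two well-separated regions the conditional wave function is a product, so $\langle OO'\rangle=\mathbb E[oo']$.

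We now use the convergence theorem for the Mayer series.[18] It applies to a gas with pair factors $w\in[0,1]$ of finite range, provided that

$$\sup_\xi\int\rho(d\xi')\,[1-w(\xi|\xi')]<\exp(-1).$$

The correlation functions then have an infinite-volume limit, which inherits the Euclidean symmetry of the interaction and factorizes at large separation. In our gas the integral is at most $1/384$. Because of the hard core, the distribution of molecules in a bounded region is determined by finitely many correlation functions, so it factorizes too.

The limiting state is therefore homogeneous and isotropic, and $\langle OO'\rangle-\langle O\rangle\langle O'\rangle\to0$ at large separation. Taking $O$ and $O'$ to create and annihilate local pairs shows that the two-particle density matrix has no off-diagonal long-range order,[19] in any spin or orbital channel.

## V. MEISSNER EFFECT

As in Ref. 3, we couple the field to the orbital motion. The potentials are velocity independent, so the coupling is $\nabla_i\to\nabla_i-ie\mathbf A_i$, with $\mathbf A_i=\mathbf A(\mathbf x_i)$. Take

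$$\mathbf A(\mathbf x)=\sqrt2\,\hat{\mathbf e}\cos(\mathbf q\cdot\mathbf x),\qquad\hat{\mathbf e}\perp\mathbf q,$$

where $\mathbf q$ is any nonzero wave vector of the box. The static kernel is given by the Kubo formula

$$Q(\mathbf q)=\frac{ne^2}m-\frac2V\langle\hat j\Psi|K^{-1}|\hat j\Psi\rangle,\qquad\hat j=-\frac{ie}m\sum_i\mathbf A_i\cdot\nabla_i .\tag{5.1}$$

The upper bound in Eq. (1.2) follows from $K\ge0$. For the lower bound we must estimate the full paramagnetic term.

The vector $\hat j\Psi$ lies in the invariant subspace of states $\phi(X)\Psi$, on which $K=H_J$. For smooth $\phi$ supported away from the walls, Eq. (3.3) and an integration by parts give

$$\langle\phi\Psi|K|\phi\Psi\rangle=\frac1{2m}\mathbb E\sum_i|\nabla_i\phi|^2,\qquad\langle\phi\Psi|\hat j\Psi\rangle=\frac{ie}{2m}\mathbb E\sum_i\mathbf A_i\cdot\nabla_i\phi^* .$$

Such states are dense in the form domain. The variational formula for the inverse of a nonnegative operator therefore yields

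$$Q(\mathbf q)=\frac{e^2}m\left[n-\frac1V\sup_\phi\frac{\left|\mathbb E\sum_i\mathbf A_i\cdot\nabla_i\phi\right|^2}{\mathbb E\sum_i|\nabla_i\phi|^2}\right].\tag{5.2}$$

The supremum is finite by the Schwarz inequality. In particular $\hat j\Psi$ is orthogonal to all ground states, and Eq. (5.1) is well defined.

Suppose that a field $\mathbf U_i(X)$ satisfies

$$\mathbb E\sum_i\mathbf U_i\cdot\nabla_i\phi=0\quad\text{for all }\phi .\tag{5.3}$$

We may then replace $\mathbf A_i$ by $\mathbf A_i-\mathbf U_i$ in Eq. (5.2), and the Schwarz inequality gives

$$Q(\mathbf q)\ge\frac{e^2}m\left[n-\frac1V\,\mathbb E\sum_i|\mathbf A_i-\mathbf U_i|^2\right].\tag{5.4}$$

This is a form of Thomson's principle for conductors. We construct $\mathbf U_i$ by letting each molecule flow around the others, held fixed. Freezing the environment in this way is a device from the theory of tagged-particle diffusion.[20]

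Write $\mathbf A=\nabla\chi\times\hat{\mathbf b}$, with $\chi=\sqrt2\sin(\mathbf q\cdot\mathbf x)/q$ and $\hat{\mathbf b}=\hat{\mathbf e}\times\hat{\mathbf q}$. Given $X$, join two anchors when their distance is at most $4R$, and call the connected sets *groups*. For a group $G$ of $|G|$ anchors, let $\chi_G$ be the mean of $\chi$ over these anchors, and set

$$\theta_G(\mathbf x)=\min\{1,\max[0,\,2-\mathrm{dist}(\mathbf x,G)/R]\}.$$

The functions $\theta_G$ have disjoint supports. Define

$$\mathbf U(\mathbf x|X)=\nabla\Big[\chi-\sum_G\theta_G\,(\chi-\chi_G)\Big]\times\hat{\mathbf b}.\tag{5.5}$$

The bracket is periodic and Lipschitz, even if a group winds around the box. Hence $\mathbf U$ has zero divergence in the sense of distributions. It also vanishes within $R$ of every anchor of $X$, where the bracket is constant.

To each fermion $i$ of a molecule $\xi$ with anchor $\mathbf x$ we assign $\mathbf U_i=\mathbf U(\mathbf x|X\setminus\xi)$. Eq. (3.13) gives

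$$\mathbb E\sum_i\mathbf U_i\cdot\nabla_i\phi=\mathbb E\int\rho(d\xi)\,w(\xi|X)\,\mathbf U(\mathbf x|X)\cdot\nabla_{\mathbf x}\phi(X\cup\xi),\tag{5.6}$$

where $\nabla_{\mathbf x}$ translates $\xi$ rigidly. Wherever $\mathbf U\ne0$ we have $w=1$. Moreover, $\rho$ is the product of $d\mathbf x$ and a measure on the relative coordinates. The integral over $\mathbf x$ therefore vanishes, which proves Eq. (5.3).

We next estimate the cost of the detours. On the support of $\theta_G$, every anchor of $G$ is within a distance $4R|G|$. Since $|\nabla\chi|\le\sqrt2$, it follows that $|\chi-\chi_G|\le4\sqrt2R|G|$ there, and hence that $|\mathbf A-\mathbf U|\le5\sqrt2\,|G|$. This support has volume at most $|G|v_0/8$, so

$$\int d\mathbf x\,|\mathbf A-\mathbf U|^2\le\frac{25}4v_0\sum_G|G|^3 .\tag{5.7}$$

The large factor $1/q$ in $\chi$ has dropped out.

An anchor whose group has at least $j$ members is the root of a tree on $j$ anchors, with edges no longer than $4R$. There are $j^{j-2}$ labeled trees, and the $j$-point density is at most $\zeta^j$. By Eq. (3.12), the mean number of such anchors is at most

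$$V\zeta^jv_0^{\,j-1}\frac{j^{j-2}}{(j-1)!}\le V\zeta\,(3v_0\zeta)^{j-1}\le V\zeta\,2^{1-j}.$$

Since $\sum_G|G|^3$ is the sum over anchors of the squared size of their group,

$$\mathbb E\sum_G|G|^3\le V\zeta\sum_{j\ge1}(2j-1)\,2^{1-j}=6\zeta V .\tag{5.8}$$

Finally, each fermion is within 18 of its anchor, so $\mathbf A_i$ differs from the value of $\mathbf A$ at the anchor by at most $18\sqrt2\,q$. We use $|\mathbf a+\mathbf a'|^2\le2|\mathbf a|^2+2|\mathbf a'|^2$, then Eq. (3.13) with $w\le1$, and then Eqs. (5.7), (5.8) and (3.14). The result is

$$\frac1V\,\mathbb E\sum_i|\mathbf A_i-\mathbf U_i|^2\le(36q)^2n+75\,v_0\zeta\,(4\zeta_4+6\zeta_6)\le n\left[(36q)^2+19v_0n\right].\tag{5.9}$$

Together with Eq. (5.4), this proves Eq. (1.2).

The estimate is uniform in $L$. We may thus take the thermodynamic limit first and $q\to0$ afterwards, which is the order of limits that distinguishes a superconductor from a normal fluid. Every limiting value $n_se^2/m$ of the kernel satisfies

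$$1-19v_0n\le\frac{n_s}n\le1 .\tag{5.10}$$

There is a Meissner effect for $19v_0n<1$, and the superfluid fraction tends to one in the dilute limit. In contrast, the weak-coupling formula[10] $Q\propto\sum(|\mathcal F_{\rm even}|^2-|\mathcal F_{\rm odd}|^2)$ would assign this state a negative kernel. That formula cannot be extended to general interacting fluids, even for the sign.

The flux quantum has its usual value. In any vector potential, Eq. (3.3) holds with $\nabla_i-ie\mathbf A_i$ in place of $\nabla_i$, so no orbital field lowers the ground-state energy. If a flux $\Phi$ threads the periodic box, zero energy requires $g\propto\exp(ie\mathbf A\cdot\sum_i\mathbf x_i)$ locally. On a component in which both kinds of molecule can be carried around the box, this function is single valued exactly when $e^{4ie\Phi}=e^{6ie\Phi}=1$. In ordinary units, $\Phi$ must be a multiple of $hc/2e$.

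## VI. LIMITATIONS OF THE MODEL

The hamiltonian was designed to be solvable. It differs from the reduced hamiltonian of Ref. 3 and is not intended to describe a material. Its hard walls make the molecules permanent, and its three-body forces are tuned to the Jastrow form. As a result the ground-state energy at low density is linear in the particle numbers, and the compressibility is infinite, as in the ideal Bose gas.

The results concern the state (3.10) and its orbital response at zero temperature. As with hard spheres, disconnected jammed configurations may support other ground states with the same particle numbers. We have not proved that the phase survives finite barriers or positive temperature. Leggett's argument for translation-invariant fluids[21] suggests that $n_s=n$ exactly at fixed density; what we have proved is the bound (5.10).
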